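\documentclass[aps,prc,onecolumn,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\allowdisplaybreaks
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}
\title{Complete leading-order energy gain of heavy quarks in the QGP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the collisional energy gain of a heavy quark in a quark-gluon
plasma, i.e., the effect of its recoil on the mean rate of energy change, at
full order $g^4$. Soft and hard collisions, Compton scattering and quantum
statistics are included, and no cutoff remains. The result extends from a
quark at rest to $E\gg M^2/T$, with a remainder of order $g^4T^5/(EM^2)$
uniformly in the velocity $v$. The coefficient of the Coulomb logarithm is
smaller than the semiclassical one by a factor $v/\artanh v$, while hard
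collisions add a term that grows with energy. We also obtain the first $1/M$
correction to every moment of the momentum-transfer rate.
\end{abstract}
\maketitle

Charm and bottom quarks are created early in a heavy-ion collision and keep
their identity while they cross the quark-gluon plasma (QGP). Their final
spectra therefore record the energy exchanged with the medium. At weak
coupling and moderate Lorentz factors this exchange is dominated by elastic
collisions~\cite{MT}. An infinitely heavy quark moves on a straight line and,
on average, only loses energy. A quark of finite mass $M$ is also deflected by
the fluctuating fields of the plasma. This gives an energy gain, without which
the quark would come to rest instead of reaching the temperature $T$.

The gain was estimated by Chakraborty, Mustafa and Thoma (CMT)~\cite{CMT} in
the semiclassical approximation. For a quark of energy $E$, momentum $p$,
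velocity $v$ and rapidity $Y=\artanh v$, the logarithmic part of their rate is
\begin{equation}
G_{\rm CMT}\simeq\alpha_sC_Fm_D^2\,\frac TE\,\frac Yv\,
\ln\frac{k_{\rm max}}{m_D}\,,
\label{cmt}
\end{equation}
where $m_D^2=g^2T^2(N_c/3+N_f/6)$ and $k_{\rm max}$ is a cutoff put in by hand.
This estimate continues to be applied and extended~\cite{uses}. The loss is
known much better. Its full $O(g^4)$ value was obtained for $M\to\infty$ by
Braaten and Thoma~\cite{BT}, and for $E\gg M^2/T$ by Peign\'e and
Peshier~\cite{PP1,PP2}. Both calculations drop terms of relative order $T/E$,
which is the order of (\ref{cmt}). Finite masses have been treated
numerically, either with a screening mass~\cite{Svetitsky} or by separating
soft from hard collisions~\cite{Peng}. The working formulas of
Ref.~\cite{Peng} leave out the recoil in soft collisions and the final-state
statistical factors, which again enter at order $T/E$. Most recently, Du
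Plessis and Scheihing-Hitschfeld~\cite{DS} have calculated the whole
momentum-transfer distribution at $O(g^4)$, going beyond its first two
moments~\cite{MT}. They work at infinite mass and leave the $1/M$ terms open.

Here we derive one cutoff-independent formula for the $O(g^4)$ rate at all
energies. It contains the results of Refs.~\cite{BT,PP2} as limits, corrects
the logarithm in (\ref{cmt}), and supplies the terms beyond the logarithm. We
then give the $1/M$ correction to all the moments studied in Ref.~\cite{DS}.
For a non-relativistic plasma, the energy exchange with recoil and beyond the
logarithm was calculated in Ref.~\cite{BPS}.

As in Ref.~\cite{CMT}, the gain $G$ is the difference between the true mean
rate and the rate on a straight trajectory,
\begin{equation}
\frac{dE}{dt}=-L_\infty(v)+G\,,
\label{def}
\end{equation}
where $L_\infty$ is the loss for $M\to\infty$ at fixed $v$. By ``order $g^4$''
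we mean the terms $g^4\ln g$ and $g^4$ for $g\to0$ at fixed $E/T$ and $M/T$.
Let $(\omega,\vec q)$ be the four-momentum given to the plasma, and put
$\tau=q^2-\omega^2$, $x=\omega/q$ and $\gamma=E/M$. Following
Refs.~\cite{BY,PP1} we separate soft from hard collisions at a scale
$m_D^2\ll\tau_*\ll T^2$.

For $\tau<\tau_*$ the rate is given by Eq.~(2.6) of Ref.~\cite{PP1} with
$e^2\to g^2C_F$. Up to terms of order $\tau/E^2$ in the coefficients of the
spectral functions, it reads
\begin{equation}
-\left.\frac{dE}{dt}\right|_{\rm soft}=\frac{\alpha_sC_F}{\pi v}
\int dq\,q^2\int_{x_-}^{x_+}dx\,
\frac{\omega\,\Theta(\tau_*-\tau)}{1-e^{-\omega/T}}
\left\{\rho_L+(v^2-x^2)\rho_T
-\frac\omega E\left[\rho_L+(1-x^2)\rho_T\right]\right\},
\label{soft}
\end{equation}
with $qx_\pm=E-\sqrt{(p\mp q)^2+M^2}$. In our normalization the
hard-thermal-loop spectral functions are
\begin{gather}
\rho_L=\frac{\pi m_D^2\,x(1-x^2)^2}{|\tau+m_D^2\Pi_L|^2}\,,\qquad
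\rho_T=\frac{\pi m_D^2\,x(1-x^2)}{2|\tau+m_D^2\Pi_T|^2}\,,\\
\Pi_L=(1-x^2)\left(1-x\artanh x+\frac{i\pi x}2\right),\qquad
\Pi_T=\frac{1-\Pi_L}2\,.\nonumber
\end{gather}
We need their moments $S_i(x)=\int dq\,q^3\rho_i$ over the soft region. With
$q^3dq=\tau d\tau/[2(1-x^2)^2]$ one finds
\begin{equation}
S_L=\frac{\pi m_D^2x}2\left[\ln\frac{\tau_*}{m_D^2}-\lambda_L\right],\quad
S_T=\frac{\pi m_D^2x}{4(1-x^2)}\left[\ln\frac{\tau_*}{m_D^2}-\lambda_T\right],
\quad
\lambda_i(x)=\frac{{\rm Im}(\Pi_i\ln\Pi_i)}{{\rm Im}\,\Pi_i}\,.
\label{S}
\end{equation}

In (\ref{soft}) we expand $\omega/(1-e^{-\omega/T})=T+\omega/2+\dots$ and
$x_\pm=\pm v-(1-v^2)q/(2E)+\dots$. The leading term is odd in $x$ and
contributes only through the shift of the limits. The terms with one more
power of $q$ give $dE/dt|_{\rm soft}=-L_s+G_s$, where
\begin{align}
L_s&=\frac{\alpha_sC_F}{2\pi v}\int_{-v}^vdx\,x\left[S_L+(v^2-x^2)S_T\right],
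\label{Ls}\\
G_s&=\frac{\alpha_sC_FT}{\pi Ev}\left\{(1-v^2)S_L(v)
+\int_{-v}^vdx\,x\left[S_L+(1-x^2)S_T\right]\right\}
=\frac T{p^2}\frac d{dp}\left(\frac{p^2L_s}v\right).
\label{Gs}
\end{align}
Higher terms vanish as $\tau_*/T^2\to0$. The last equality follows from
$dv/dp=(1-v^2)/E$. The loss (\ref{Ls}) is known~\cite{PP1}.

Equation (\ref{Gs}) shows where we differ from CMT. For $\omega\ll T$ their
result is (\ref{Gs}) with the braces replaced by
$S_L(v)+\int_{-v}^vdx\,xS_T$, the $S_i$ being cut off at $q=k_{\rm max}$. This
is exactly what the last form of (\ref{Gs}) gives if $E$ is held constant in
$p=Ev$. It corresponds to their equation of motion $\dot{\vec v}=\vec F/E$,
whereas the relativistic equation is
$\dot{\vec v}=[\vec F-\vec v(\vec v\cdot\vec F)]/E$.

For $\tau>\tau_*$ the quark scatters off individual partons,
$P+K\to P'+K'$. We label gluons by $a=g$ and light quarks and antiquarks by
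$a=f$. Upper signs refer to gluons, $n_a(k)=1/(e^k\mp1)$, and $N_g\equiv N_c$.
Then
\begin{equation}
\left.\frac{dE}{dt}\right|_{\rm hard}=\sum_a\frac{2g^4C_FN_a}{(2\pi)^5E}
\int\frac{d^3k}{2k}\frac{d^3k'}{2k'}\,\delta(P'^2-M^2)\,\Theta(\tau-\tau_*)\,
m_a\,(k-k')\,n_a(k/T)\left[1\pm n_a(k'/T)\right].
\label{hard}
\end{equation}
Here $4g^4C_FN_am_a$ is the squared Born amplitude~\cite{Combridge}, averaged
over the incoming heavy quark and summed over all other states. With
$w=4(P\cdot K)(P\cdot K')$ and $r=C_F/N_c$,
\begin{equation}
m_f=\frac{2w}{\tau^2}-\frac{2M^2}\tau+1\,,\qquad
m_g=\left(\frac{2w}{\tau^2}-\frac{4M^2}\tau+\frac{4M^4}w+1\right)
\left(1+r\frac{\tau^2}w\right).
\label{me}
\end{equation}
The part of (\ref{hard}) linear in $n_a$ can be reduced to a single integral
without expanding in the mass. In the part quadratic in $n_a$ both partons
have thermal energies. The recoil is then small however fast the quark moves,
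so this part can be expanded in $T/M$ uniformly in $v$.

To state the result we introduce $I_j^a=\int_0^\infty dk\,k^jn_a(k)$,
$c_0=\zeta'(2)/\zeta(2)-\gamma_E$, and
\begin{gather}
C_a=\frac2\pi\alpha_s^2C_FN_aT^2\,,\qquad
\cN=\sum_aC_aI_1^a=\frac{\alpha_sC_Fm_D^2}4\,,\\
\Lambda=\ln\frac{2T}{m_D}+\frac12+c_0+\frac{N_f\ln2}{2N_c+N_f}\,,\qquad
A(v)=1-(1-v^2)\frac Yv\,.\nonumber
\end{gather}
The scale $\tau_*$ cancels between (\ref{soft}) and (\ref{hard}), as shown in
Appendix~\ref{appA}. The straight-line part is the Braaten-Thoma loss, which
we obtain in the form
\begin{equation}
L_\infty=\cN\left\{2\Lambda A(v)+2\left(\frac Yv-1\right)
-\frac2v\int_0^vdx\,x^2\left[\lambda_L+\frac{v^2-x^2}{2(1-x^2)}\lambda_T\right]
\right\}.
\label{loss}
\end{equation}
Our main result is the gain,
\begin{equation}
\boxed{\begin{aligned}
G={}&\frac{\cN T}E\left[4\Lambda+4-\Sigma(v)\right]
+\frac TE\sum_aC_a\left[\left(\frac{2Y}v-3\right)I_2^a\pm\cK_a(v)\right]\\
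&+\sum_aC_a\int_0^\infty d\varepsilon\,\Omega_a(\varepsilon)\,
R_a\!\left(\frac{2\varepsilon T}M\right)+\Delta\,,
\qquad|\Delta|\le c\,\cN\,\frac{T^3}{EM^2}\,.
\end{aligned}}
\label{gain}
\end{equation}
Here and below, $c$ denotes numerical constants independent of $v$, $M$ and
$T$.

Each function in (\ref{gain}) describes one effect. Screening enters through
\begin{equation}
\Sigma(v)=2(1-v^2)\lambda_L(v)+\frac2v\int_0^vdx\,x^2(2\lambda_L+\lambda_T)\,.
\label{Sigma}
\end{equation}
The recoil in hard collisions is described, to all orders in $ET/M^2$, by
\begin{align}
R_f(\xi)&=\ell-\frac{z^2}4\,,\qquad \ell=\ln(1+\xi)\,,\qquad z=\frac\xi{1+\xi}\,,
\nonumber\\
R_g(\xi)&=R_f+\frac{2(\xi-\ell)}{\xi^2}-(1-z)-rR_C\,,\label{R}\\
R_C(\xi)&=\frac{(\xi-6)(\xi+2)}{2\xi^2}\,\ell+\frac6\xi-1+\frac z2
+\frac{z^2}4-\frac{z^3}6\,,\nonumber
\end{align}
where $R_C$ is the familiar energy-transfer integral of the Klein-Nishina cross
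section. These functions are weighted with
\begin{equation}
\Omega_a(\varepsilon)=\frac1{2\sinh Y}
\int_{\varepsilon e^{-Y}}^{\varepsilon e^Y}dk\,n_a(k)
\left[1-\frac k{\gamma\varepsilon}-\frac{kT}E\right].
\label{Omega}
\end{equation}
This weight is explicit, because $n_a$ and $kn_a$ have the primitives
$\pm\ln(1\mp e^{-k})$ and $\pm[k\ln(1\mp e^{-k})-{\rm Li}_2(\pm e^{-k})]$.
Bose enhancement and Pauli blocking give
\begin{align}
\cK_a(v)&=\int_0^Yd\chi\left\{2\left(\coth\chi-\frac1v\right)
\left[H_a(\chi)-H_a(0)\right]-U_a(\chi)H_a(\chi)\right\},\label{K}\\
H_a(\chi)&=\frac d{d\chi}\left[\sinh\chi\int_0^\infty dk\,k^2\,
n_a(ke^\chi)\,n_a(ke^{-\chi})\right],\nonumber\\
U_a(\chi)&=\frac{2Z}{\sinh^2Y}+\sigma_a\,
\frac{\sinh2Z-4\gamma\cosh\chi\sinh Z+2\gamma^2Z}{\sinh^4Y}\,,\nonumber
\end{align}
with $Z=Y-\chi$, $\sigma_g=1$ and $\sigma_f=0$.

We now discuss the consequences; details are in Appendix~\ref{appB}. The
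logarithm of the coupling appears only in $\Lambda$, so that
\begin{equation}
G^{\rm leading\text{-}log}=\alpha_sC_Fm_D^2\,\frac TE\,\ln\frac T{m_D}\,.
\label{ll}
\end{equation}
The factor $Y/v$ of (\ref{cmt}) is absent. For the masses $1.25$ and $4.2$~GeV
and the momenta $4$--$20$~GeV used in Ref.~\cite{CMT}, this factor is
$2.0$--$3.5$ for charm and $1.2$--$2.3$ for bottom. Equilibrium decides between
the two formulas. The average of $dE/dt$ over $e^{-E/T}d^3p$ must vanish, and
$d(pEA)/dE=2p$ gives $\av{A}_{\rm eq}=\av{2T/E}_{\rm eq}$. Thus (\ref{ll})
balances the logarithm in (\ref{loss}) exactly, whereas any factor $Y/v>1$
would heat an equilibrated ensemble. For the same reason (\ref{ll}) is
implicit in the leading-log Fokker-Planck equation of Ref.~\cite{MT}, whose
drag is adjusted to give equilibrium. That equation does not hold beyond the
logarithm at finite $v$, so it does not determine the rest of (\ref{gain}).

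For $E\ll M^2/T$ the integral in (\ref{gain}) can be expanded,
\begin{equation}
\int_0^\infty d\varepsilon\,\Omega_aR_a=2b_aI_2^a\gamma^2v^2\,\frac TE
-I_3^a\left(2b_a+\frac{16}3b_a'\gamma^2v^2\right)\frac{T^2}{M^2}+O(M^{-3})\,,
\label{exp}
\end{equation}
with $b_f=1$, $b_g=4/3$, $b_f'=3/4$ and $b_g'=5/4+r/3$. The first term
contributes
\begin{equation}
\frac{2\zeta(3)}\pi\,\alpha_s^2C_F\left(\frac{16}3N_c+3N_f\right)
\frac{T^3p^2}{M^2E}
\end{equation}
to $G$. It grows with energy and overtakes (\ref{ll}) when
$\gamma^2v^2\sim\ln(1/g)$. It arises because recoil limits the energy that a
single hard collision can remove, an effect that a soft calculation cannot
see. The full gain therefore does not fade at high momentum. Its sign is the
one found by CMT: for $M\ge T$ and all $v$,
\begin{equation}
G\ge\frac{\cN T}E\,(4\Lambda-c)\,,
\label{pos}
\end{equation}
so $G>0$ at every momentum once $g$ is below a fixed threshold.

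A quark at rest is heated at the rate
\begin{equation}
G(v=0)=\frac{3\kappa}{2M}-2\pi^3\alpha_s^2C_F
\left(\frac{8N_c}{45}+\frac{7N_f}{60}\right)\frac{T^4}{M^2}+O(M^{-3})\,,
\qquad\kappa=\frac83\cN T\Lambda\,.
\label{rest}
\end{equation}
Here $\kappa$ agrees with the momentum diffusion coefficient of
Ref.~\cite{MT}, including the constant. The remainder $\Delta$ is small in this
case. For $N_c=3$, $N_f=2$ and $T/M=0.2$ its leading term is equivalent to a
shift of $\Lambda$ by about $0.003$. In the opposite limit $E\gg M^2/T$,
\begin{equation}
L_\infty-G\to\cN\left[\ln\frac{8ET}{m_D^2}+c_0-\frac34
+\frac{N_f\ln2}{2N_c+N_f}\right]
+\frac\pi6\alpha_s^2C_F^2T^2\left[\ln\frac{4ET}{M^2}+c_0-\frac56\right],
\label{pp}
\end{equation}
which is the fixed-coupling result of Ref.~\cite{PP2}, again including the
constants. As a third check, the thermal average of the full rate (\ref{def})
vanishes through order $T^2/M^2$. This tests the functions $R_a$ and $\cK_a$
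together.

The relation of the gain to fluctuations can be made precise. Let
$W(\vec p,\vec q)\,d^3q$ be the rate for $\vec p\to\vec p-\vec q$, and let
$W_\infty(\vec v,\vec q)$ be its infinite-mass limit. The moments of $W_\infty$
are the cumulants per unit time of Ref.~\cite{DS}. In Appendix~\ref{appC} we
show that, at order $g^4$ and fixed $0<v<1$,
\begin{equation}
\int d^3q\,W\varphi=\int d^3q\,W_\infty\varphi
-\frac12\frac\partial{\partial\vec p}\cdot\int d^3q\;\vec q\,W_\infty\varphi
+O(M^{-2})
\label{mom}
\end{equation}
for every polynomial $\varphi(\vec q)$ with $\varphi(0)=0$. The $1/M$
correction to each moment is thus fixed by the next moment of the
infinite-mass theory. For the energy the same argument gives
\begin{equation}
G=\frac1{2p^2}\frac d{dp}\left(p^2v\,\kappa_L\right)+O(M^{-2})\,,
\label{fl}
\end{equation}
where $\kappa_L(v)$ is the full $O(g^4)$ longitudinal diffusion coefficient.
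A relation of this form is standard for a Gaussian process that obeys the
Einstein relation. Here it holds although the process is not Gaussian and the
Einstein relation fails~\cite{MT,DS}. It also needs more than detailed
balance~\cite{RSW}, which would allow a $1/M$ term in the part of $W$ symmetric
under $\vec p\leftrightarrow\vec p-\vec q$. The Born amplitudes contain no such
term.

These results rest on the following assumptions.
\begin{itemize}
\item The plasma is infinite and in equilibrium at zero chemical potential.
The heavy quark is an unpolarized test particle.
\item The coupling is fixed and small. Corrections of order $g^5$~\cite{CM}
and radiation are not included, and at finite $g$ they can compete with $G$.
The uniformity in $v$ is a property of the $O(g^4)$ term.
\item The expansion requires $m_D\ll T$. Like the corresponding formula for
$\kappa$, it cannot be used at $\alpha_s=0.3$, where $\Lambda<0$. We therefore
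quote no percentage for the reduction of the loss at RHIC or the LHC.
\end{itemize}

For applications, $G$ should be combined only with a straight-line loss. A
Boltzmann calculation with exact kinematics already contains the recoil, and
so does a Langevin calculation whose noise and drag lead to equilibrium.
Adding a separate gain to either counts the effect twice. At larger coupling
(\ref{mom}) and (\ref{fl}) may be the most useful results, because their
derivation is unchanged when the rate is multiplied by a screening factor
depending on $\omega$ and $q$. Whether they survive at order $g^5$ remains
open.

\appendix
\section{Derivation of (\ref{loss}) and (\ref{gain})}
\label{appA}

We set $T=1$ and treat one species at a time. In the rest frame of the incoming
quark let the partons have energies $\varepsilon,\varepsilon'$ and directions
$\hat n,\hat n'$. Let $\mu,\mu'$ be the cosines of these directions with
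$\vec v$, and put
\begin{equation}
y=1-\hat n\cdot\hat n'\,,\qquad D=\gamma(1+v\mu)\,,\qquad D'=\gamma(1+v\mu')\,.
\end{equation}
Then $k=\varepsilon D$, $k'=\varepsilon'D'$, $\tau=2\varepsilon\varepsilon'y$
and $w=4M^2\varepsilon\varepsilon'$. Writing $\av{\cdots}$ for the average over
$\hat n$ and $\hat n'$, we have from (\ref{hard})
\begin{equation}
\dot E_a=\frac{C_a}{EM}\int d\varepsilon\,d\varepsilon'\,\varepsilon\varepsilon'
\av{\delta\!\left(\varepsilon-\varepsilon'-\frac{\varepsilon\varepsilon'y}M\right)
\Theta(\tau-\tau_*)\,m_a\,(k-k')\left[n_a(k)\pm n_a(k)n_a(k')\right]}.
\label{master}
\end{equation}
We call the two terms $\dot E_a^{(1)}$ and $\dot E_a^{(2)}$. Since $D$ is
uniformly distributed on $[e^{-Y},e^Y]$,
\begin{gather}
\av{D^{-1}}=\frac Y{\gamma v}\,,\quad\av{D^{-2}}=1\,,\quad
\av{D^{-3}}=\gamma\,,\quad\av{D^{-4}}=1+\frac43\gamma^2v^2\,,\nonumber\\
\av{D^{-1}\ln D}=0\,,\qquad\av{D^{-2}\ln D}=1-\frac Yv\,.
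\label{avg}
\end{gather}
Terms that vanish as $\tau_*\to0$ are dropped throughout.

\emph{The term linear in $n_a$.} We put $\varepsilon'=\varepsilon(1-z')$ and
integrate over $y$ with the delta function. This sets $\varepsilon'y=Mz'$ and
$\tau=2M\varepsilon z'$. The condition $y\le2$ becomes $z'\le z=\xi/(1+\xi)$
with $\xi=2\varepsilon/M$. Averaging $\hat n'$ over its azimuth about $\hat n$
replaces $\mu'$ by $\mu(1-y)$, and hence $k-k'$ by $z'(k+Ev\mu)$. Therefore
\begin{gather}
\dot E_a^{(1)}=-C_a\int d\varepsilon\,\Omega_a(\varepsilon)\,
\frac12\int_{\tau_*/(2M\varepsilon)}^zdz'\,z'm_a\,,\label{E1}\\
\Omega_a=\varepsilon\av{n_a(\varepsilon D)
\left(1-\frac D\gamma-\frac{\varepsilon D}E\right)}.\label{Omega2}
\end{gather}
Equation (\ref{E1}) is equivalent to Eq.~(2.20) of Ref.~\cite{PP1}, and
(\ref{Omega2}) is (\ref{Omega}). In these variables
\begin{align}
\tfrac12z'm_f&=\frac1{z'}-1-\frac1\xi+\frac{z'}2\,,\nonumber\\
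\tfrac12z'm_g&=\tfrac12z'm_f-\frac1\xi+\frac{2z'}{\xi^2(1-z')}
+r\left[z'-\frac{2z'^2}{\xi(1-z')}+\frac{2z'^3}{\xi^2(1-z')^2}
+\frac{z'^3}{2(1-z')}\right].
\label{zint}
\end{align}
We use $z(1+1/\xi)=1$ and
\begin{equation}
\int_0^z\frac{z'^j\,dz'}{1-z'}=\ell-\sum_{i=1}^j\frac{z^i}i\,,\qquad
\int_0^z\frac{z'^3\,dz'}{(1-z')^2}=\xi-3\ell+2z+\frac{z^2}2\,.
\end{equation}
The square bracket in (\ref{zint}) then integrates to $R_C$, and
\begin{equation}
\frac12\int dz'\,z'm_a=l(\varepsilon)-R_a(\xi)\,,\qquad
l(\varepsilon)\equiv\ln\frac{4\varepsilon^2}{\tau_*}-1\,.
\end{equation}
In the term containing $l$ we substitute $\varepsilon=k/D$ and apply
(\ref{avg}). This gives
\begin{align}
\frac{\dot E_a^{(1)}}{C_a}={}&-A(v)\int dk\,k\,n_a\,l(k)
-2\left(\frac Yv-1\right)I_1^a\nonumber\\
&+\frac1E\left\{\int dk\,k^2n_a\left[l(k)+1\right]
+\left(\frac{2Y}v-3\right)I_2^a\right\}+\int d\varepsilon\,\Omega_aR_a\,.
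\label{E1fin}
\end{align}
No expansion in the mass has been made.

\emph{The term quadratic in $n_a$.} We put
$\varepsilon=\bar\varepsilon e^\psi$ and
$\varepsilon'=\bar\varepsilon e^{-\psi}$. The delta function in (\ref{master})
sets $\sinh\psi=\bar\varepsilon y/(2M)$. The amplitudes become
$m_a=M^2h_a/(\bar\varepsilon y)^2$, with
\begin{equation}
h_f(y,\psi)=2-y+4\sinh^2\psi\,,\qquad
h_g(y,\psi)=(2-2y+y^2+4\sinh^2\psi)(1+4r\sinh^2\psi)\,.
\end{equation}
Define $\bar k=\bar\varepsilon\sqrt{DD'}$, $\chi=\frac12\ln(D/D')$ and
\begin{equation}
\Phi(\bar k,\chi)=2\bar k\sinh\chi\;n_a(\bar ke^\chi)\,n_a(\bar ke^{-\chi})\,.
\end{equation}
Then $(k-k')n_a(k)n_a(k')=\Phi(\bar k,\chi+\psi)$. The exchange
$\hat n\leftrightarrow\hat n'$ reverses $\chi$ and leaves $y$, $\psi$ and
$\bar k$ unchanged. As $\Phi$ is odd in $\chi$, we obtain exactly
\begin{gather}
\dot E_a^{(2)}=\pm\frac{C_a}\gamma\int d\bar\varepsilon
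\av{\frac{\Theta(2\bar\varepsilon^2y-\tau_*)}{y^2}\,X},\label{E2}\\
X=\frac{h_a(y,\psi)}{2\cosh\psi}
\left[\Phi(\bar k,\chi+\psi)-\Phi(\bar k,\chi-\psi)\right].\nonumber
\end{gather}
Let $X_0=h_a(y,0)\sinh\psi\;\partial_\chi\Phi(\bar k,\chi)$. We define $\Delta$
as the contribution of $X-X_0$ to (\ref{E2}), summed over $a$.

To bound $\Delta$, note that $|(k\partial_k)^jn_a(k)|\le c\,e^{-3k/4}/k$ for
$0\le j\le3$ and both statistics. The product rule then gives, for all $\chi$,
\begin{equation}
|\partial_\chi^j\Phi|\le c\,\frac{\cosh\chi}{\bar k}\,
e^{-\frac32\bar k\cosh\chi}\le c\,\frac{e^{-\bar k}}{\bar k^2}\,,
\qquad0\le j\le3\,.
\label{Phibound}
\end{equation}
It follows that
\begin{equation}
|X-X_0|\le c\,\sinh^3\psi\;\frac{e^{-\bar k}}{\bar k^2}\,.
\end{equation}
For $\psi\le1$ this is Taylor's theorem, because $X-X_0$ is odd in $\psi$ and
has no linear term. For $\psi\ge1$ it holds for $X$ and $X_0$ separately,
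because $h_a/\cosh\psi\le c\sinh^3\psi$ there. Using $y\le2$,
$\bar\varepsilon^3d\bar\varepsilon=\bar k^3d\bar k/(DD')^2$ and
$\sum_aC_a\le12\cN/\pi^2$, we find
\begin{equation}
|\Delta|\le\frac{c\,\cN}{\gamma M^3}\av{D^{-2}}^2
\int_0^\infty d\bar k\,\bar k\,e^{-\bar k}=\frac{c\,\cN}{EM^2}\,.
\end{equation}
This is the bound in (\ref{gain}). It is uniform in $v$ because
$\av{D^{-2}}=1$.

The contribution of $X_0$ to (\ref{E2}) is
\begin{equation}
\pm\frac{C_a}E\int d\bar k\,\bar k
\av{\frac{\Theta(\tau-\tau_*)}{DD'}
\left(\frac2y-1-\sigma_a\,\hat n\cdot\hat n'\right)
\frac12\partial_\chi\Phi(\bar k,\chi)}.
\label{X0}
\end{equation}
Here $\frac12\int d\bar k\,\bar k\,\partial_\chi\Phi=H_a(\chi)$. By the first
inequality in (\ref{Phibound}), the integrals
$\int d\bar k\,\bar k\,|\partial_\chi^j\Phi|$ are bounded uniformly in $\chi$.
In particular $H_a$ and $H_a'$ are bounded.

In the term with $2/y$ we add and subtract
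$\frac12\partial_\chi\Phi(\bar k,0)=\bar k\,n_a(\bar k)^2$. The added piece is
simplest in the plasma frame. There the solid angle elements are $d\Omega/D^2$
and $d\Omega'/D'^2$, the relative angle obeys $1-\cos\vartheta=y/(DD')$, and
$\tau=2\bar k^2(1-\cos\vartheta)$. Hence, for $4\bar k^2>\tau_*$,
\begin{equation}
\av{\frac{2\,\Theta(\tau-\tau_*)}{DD'y}}
=\int_{-1}^1d\cos\vartheta\,\frac{\Theta(\tau-\tau_*)}{1-\cos\vartheta}
=l(\bar k)+1\,.
\end{equation}
The other terms converge absolutely without the cutoff. Averaging over the
relative azimuth about $\vec v$ turns $1/y$ into $1/|\mu-\mu'|$ and
$\hat n\cdot\hat n'$ into $\mu\mu'$. So (\ref{X0}) equals
\begin{gather}
\pm\frac{C_a}E\left\{\int dk\,k^2n_a^2\left[l(k)+1\right]+\cK_a\right\},
\label{E2fin}\\
\cK_a=\av{\frac1{DD'}\left[\frac{2\left[H_a(\chi)-H_a(0)\right]}{|\mu-\mu'|}
-(1+\sigma_a\mu\mu')H_a(\chi)\right]}.\label{K2}
\end{gather}
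With $D=e^{\eta+\chi}$ and $D'=e^{\eta-\chi}$ we have, for $F$ even in $\chi$,
\begin{gather}
\av{\frac F{DD'}}=\frac1{\sinh^2Y}\int_0^Yd\chi\int_{-Z}^Zd\eta\,F\,,\\
|\mu-\mu'|=\frac{2e^\eta\sinh|\chi|}{\sinh Y}\,,\qquad
\mu\mu'=\frac{e^{2\eta}-2\gamma e^\eta\cosh\chi+\gamma^2}{\sinh^2Y}\,.\nonumber
\end{gather}
The $\eta$ integration turns (\ref{K2}) into (\ref{K}).

\emph{The sum.} Inserting (\ref{S}) in (\ref{Ls}) and (\ref{Gs}) gives
\begin{equation}
G_s=\frac\cN E\left[2\ln\frac{\tau_*}{m_D^2}-\Sigma(v)\right],
\end{equation}
while $L_s$ equals $\cN A(v)\ln(\tau_*/m_D^2)$ plus the integral term of
(\ref{loss}). For the hard part we use $n_a(1\pm n_a)=-dn_a/dk$ and the
standard integral
$\int dk\,k\,n_a\ln k=I_1^a\,[1+c_0+(1-\sigma_a)\ln2]$. They give
\begin{align}
\sum_aC_a\int dk\,k\,n_a\,l(k)&=\cN\left[2\Lambda-\ln\frac{\tau_*}{m_D^2}\right],
\nonumber\\
\sum_aC_a\int dk\,k^2n_a(1\pm n_a)\left[l(k)+1\right]
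&=2\cN\left[2\Lambda+2-\ln\frac{\tau_*}{m_D^2}\right].
\end{align}
Adding $-L_s+G_s$, (\ref{E1fin}), (\ref{E2fin}) and $\Delta$, we see that
$\tau_*$ cancels and obtain (\ref{loss}) and (\ref{gain}).

\section{Derivation of the limits and of (\ref{pos})}
\label{appB}

We keep $T=1$. From (\ref{R}), $R_C=\xi^2/3+O(\xi^3)$ and
$R_a=b_a\xi-b_a'\xi^2+O(\xi^3)$. From (\ref{Omega2}),
\begin{equation}
\int d\varepsilon\,\varepsilon^j\,\Omega_a
=I_{j+1}^a\av{D^{-j-2}-\frac{D^{-j-1}}\gamma}
-\frac{I_{j+2}^a}E\av{D^{-j-2}}.
\end{equation}
Together with (\ref{avg}) this gives (\ref{exp}).

\emph{Small velocities.} Expanding (\ref{K2}) we find
\begin{equation}
\cK_a=-H_a(0)+v^2\left[\frac{3-\sigma_a}9H_a(0)
+\frac{3+\sigma_a}{36}H_a''(0)\right]+O(v^4)\,.
\end{equation}
Integration by parts gives $\pm H_a(0)=2I_1^a-I_2^a$ and
$\pm H_a''(0)=8I_1^a-28I_2^a+8I_3^a$. Hence
\begin{equation}
\left(\frac{2Y}v-3+2b_a\gamma^2v^2\right)I_2^a\pm\cK_a
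=-2I_1^a+\frac23\left(2I_1^a+b_aI_3^a\right)v^2+O(v^4)\,.
\end{equation}
With $\Sigma(0)=2\lambda_L(0)=2$, $I_3^g=\pi^4/15$ and $I_3^f=7\pi^4/120$ we
obtain (\ref{rest}). At $v=0$ one has $\chi=0$, and the next order in $\psi$ of
(\ref{E2}) gives
\begin{equation}
\Delta\simeq\sum_a\frac{\pm C_a}{8M^3}\left\{
\left[8+\frac43(1+\sigma_a)(4r\sigma_a-3)\right]\int dk\,k^4n_a^2
\pm\frac83(1+\sigma_a)\int dk\,k^5n_a^3\right\}.
\end{equation}
The integrals are combinations of $\zeta(4)$, $\zeta(5)$ and $\zeta(6)$. For
$N_c=3$ the result is $(0.89\,C_g-0.27\,C_f)/M^3$, which is the estimate used
below (\ref{rest}).

\emph{Thermal average.} The terms of (\ref{def}) containing $\Lambda$ or
$\lambda_i$ have the form $-F+(pE)^{-1}d(pEF)/dE$. Their average over
$pE\,e^{-E}dE$ vanishes identically. Since $v^2\sim1/M$ in equilibrium, the
other terms are, through order $M^{-2}$,
\begin{equation}
\sum_aC_a\left\{-2I_1^a\left(\frac Yv-1\right)+\frac{2I_1^a}E
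+\frac23\left(2I_1^a+b_aI_3^a\right)\frac{v^2}E-\frac{2b_aI_3^a}{M^2}\right\}.
\end{equation}
To this order $\av{Y/v-1}_{\rm eq}=1/M+1/(2M^2)$,
$\av{1/E}_{\rm eq}=1/M-3/(2M^2)$ and $\av{v^2/E}_{\rm eq}=3/M^2$. The average
therefore vanishes for each species.

\emph{High energies.} For $E\to\infty$ only the integral in (\ref{gain})
survives. In the plasma frame it becomes
$\int dk\,k\,n_a\int\frac12d\cos\theta\,R_a(\xi)$, with
$\xi=2Ek(1-\cos\theta)/M^2$. For large $\xi$ one has $R_f\to\ln\xi-\frac14$ and
$R_g\to R_f-\frac r2(\ln\xi-\frac56)$. The weighted mean of $\ln\xi$ is
$\ln(4E/M^2)+c_0+(1-\sigma_a)\ln2$. The integral term in the braces of
(\ref{loss}) tends to $+\ln2$, by Eq.~(2.15) of Ref.~\cite{PP1}. With
$Y\to\ln2\gamma$ these facts give (\ref{pp}).

\emph{The sign.} The square bracket in (\ref{zint}) equals
$z'[1-y+y^2/2+z'^2/(2-2z')]$, which lies between $0$ and $z'/(1-z')$. Hence
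$0\le R_C\le\ell-z$. Also
$2(\xi-\ell)/\xi^2=2\int_0^1s\,ds/(1+\xi s)$ lies between $1-z$ and $1$. As
$r<1$, it follows that $0\le R_a\le\ell+1$.

In (\ref{Omega2}) we have $1-D/\gamma=-v\mu$, and
$\av{-\mu\,n_a(\varepsilon D)}\ge0$ because $n_a$ is decreasing. For the last
term of (\ref{Omega2}) we use $\ln[1+2k/(DM)]\le Y+2k/M$. Thus
\begin{equation}
\int d\varepsilon\,\Omega_aR_a\ge
-\frac1E\left[(Y+1)I_2^a+\frac{2I_3^a}M\right].
\end{equation}
The part proportional to $Y$ is outweighed by the term $2YI_2^a/(vE)$ of
(\ref{gain}). The function $\Sigma$ is bounded, because the $\lambda_i$ have at
most logarithmic singularities at $x=0$ and $x=1$, and $\lambda_L(0)$ is
finite. The first term of $\cK_a$ in (\ref{K}) is at most
$c\int_0^\infty d\chi\,\chi(\coth\chi-1)$ in modulus. By (\ref{K2}) the second
is at most $2\sup|H_a|$. With the bound on $\Delta$, this proves (\ref{pos}).

\section{Derivation of (\ref{mom}) and (\ref{fl})}
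\label{appC}

We express the rate through the mean of the initial and final momenta, as in
the derivation of the Landau collision integral~\cite{LP}, but we do not expand
in $q/T$. Let $\bar E=(E+E')/2$ and $\vec u=(\vec p+\vec p\,')/(E+E')$. The
mass-shell conditions give the exact relations $\omega=\vec u\cdot\vec q$ and
\begin{equation}
\frac{EE'}{\bar E^2}=1-\frac{\omega^2}{4\bar E^2}\,,\qquad
\frac{M^2}{\bar E^2}=1-u^2-\frac\tau{4\bar E^2}\,,\qquad
\frac w{\bar E^2}=4(k-\vec u\cdot\vec k)^2-\frac{\tau^2}{4\bar E^2}\,.
\label{mid}
\end{equation}
With $\vec k'=\vec k+\vec q$, the hard rate is
\begin{equation}
W=\sum_a\frac{g^4C_FN_a}{(2\pi)^5}\int\frac{d^3k}{4kk'}\,
\delta(k'-k-\vec u\cdot\vec q)\,n_a(k)\left[1\pm n_a(k')\right]\frac{m_a}{EE'}\,.
\end{equation}
By (\ref{me}) and (\ref{mid}), at fixed $\vec u$, $\vec q$ and $\vec k$ the
ratio $m_a/(EE')$ is a rational function of $\bar E^{-2}$, regular at zero. The
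soft rate is
\begin{equation}
W=\frac{g^2C_F}{(2\pi)^3}\,\frac{\bar E^2}{EE'}\,\frac1{1-e^{-\omega}}
\left[\left(1-\frac{q^2}{4\bar E^2}\right)\rho_L
+\left(u^2-x^2+\frac\tau{2\bar E^2}\right)\rho_T\right],
\end{equation}
which is Eq.~(2.5) of Ref.~\cite{PP1} in these variables. It has the same
property. The boundary $\tau=\tau_*$ depends only on $\vec u$ and $\vec q$.
Therefore
\begin{equation}
W(\vec p,\vec q)=W_\infty(\vec u,\vec q)+O(M^{-2})\,,\qquad
\vec u=\vec v-\frac12\left(\vec q\cdot\frac\partial{\partial\vec p}\right)\vec v
+O(M^{-2})\,.
\label{Wmid}
\end{equation}

We multiply by $\varphi$ and expand in $\vec u-\vec v$ under the integral. In
the hard region this is allowed because $W_\infty$ and its velocity derivatives
fall exponentially in $q$ for $v<1$. In the soft region we take $q$ and $x$ as
integration variables, as in (\ref{soft}). Only polynomial prefactors and the
limits $x_\pm$ are then expanded, so the sharp structure of $\rho_T$ near $x=0$
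is never differentiated. The first-order term is
$-\frac12\int d^3q\,\varphi\;\vec q\cdot\partial W_\infty/\partial\vec p$,
which gives (\ref{mom}).

For the energy the weight is $\omega=\vec u\cdot\vec q$. It depends on $\vec p$
only through $\vec u$, so the same expansion applies to the product
$\omega W_\infty$. Since
$\int d^3q\;\vec q\,(\vec v\cdot\vec q)W_\infty=\kappa_L\vec v$, we find
$G=\frac12(\partial/\partial\vec p)\cdot(\kappa_L\vec v)+O(M^{-2})$, which is
(\ref{fl}).

\end{document}
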